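\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\def\b{\mathbf{b}}
\numberwithin{equation}{section}

\begin{document}
\title{The braid index of special alternating links with long twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murasugi and Przytycki conjectured that the braid index of an alternating link equals the number of Seifert circles in an alternating diagram minus the index of its Seifert graph. In this paper we prove this for every special alternating diagram whose crossings all lie in sufficiently long antiparallel twists. For a knot of genus $g$, twists with $6g-8$ crossings are long enough. It follows that the conjecture holds for almost all prime alternating knots of each genus $g\ge 2$. The Morton--Franks--Williams inequality can fail by an arbitrarily large amount on the links we treat. In its place we use convex surfaces and the concordance invariant $\tau$ to obtain a combinatorial lower bound for the braid index of every special alternating link.
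\end{abstract}

\maketitle

\section{Introduction}

The braid index $\b(K)$ of an oriented link $K$ is usually determined by matching two inequalities. The lower bound is the Morton--Franks--Williams inequality~\cite{FW,Mo}
\begin{equation}\label{eq:MFW}
\b(K)\ge (E(K)-e(K))/2+1,
\end{equation}
in which $E(K)$ and $e(K)$ are the highest and lowest powers of $a$ in the HOMFLY polynomial $H_K(a,z)$. The upper bound is Yamada's~\cite{Ya}: $\b(K)$ is at most the number $s(D)$ of Seifert circles in any diagram $D$ of $K$. Murasugi and Przytycki~\cite{MP} improved this to $s(D)-\ind(D)$. Here $\ind(D)$ is the largest size of a set of edges of the Seifert graph that contains fewer than half of the edges of every cycle. In the same memoir, published in 1993, they conjectured that
\begin{equation}\label{eq:conj}
\b(K)=s(D)-\ind(D)
\end{equation}
whenever $D$ is alternating.

The braid index is known for rational links and fibered alternating links~\cite{Mu}, for alternating diagrams in which no two Seifert circles share exactly one crossing~\cite{DHL}, and for alternating Montesinos links and related families~\cite{DEHL}. Diao, Ernst and Hetyei~\cite{DEH} rewrote Murasugi's formula for rational links in terms of the reduced alternating diagram. Stoimenow~\cite{St1} verified~\eqref{eq:conj} for alternating knots of genus at most four. All of these results rest on equality in~\eqref{eq:MFW}. However, \cite{MP} already contains alternating links for which~\eqref{eq:MFW} is strict, so a proof of~\eqref{eq:conj} needs another lower bound.

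In this paper we give such a bound for {\em special} alternating diagrams, those in which no Seifert circle has other Seifert circles on both sides. Every alternating diagram is a Murasugi sum of special ones. We show that a closed braid on $n$ strands representing $K$ yields a graph with at most $n$ vertices which has the same first homology as the Seifert graph, and in which every cycle is more than half as long as the corresponding class in the Seifert graph. We call such a graph {\em dominating}. It is read off from the dividing set of a convex Seifert surface, and its cycles are long because of an inequality of Ozsv\'ath and Szab\'o~\cite{OS}.

Our main result is Theorem~\ref{thm:main}. Let $\beta$ be the first Betti number of the Seifert graph, so that $\beta=2g$ for a knot of genus $g$. {\em Then~\eqref{eq:conj} holds for every special alternating diagram in which each crossing belongs to an antiparallel twist with at least $3\beta-8$ crossings.} There is no restriction on the way the twists are joined or on their parities. By the enumeration of Stoimenow and Vdovina~\cite{SV}, this proves the conjecture for almost all prime alternating knots of any given genus $g\ge2$ (Corollary~\ref{cor:generic}). For special alternating diagrams with no condition on the twists, Theorem~\ref{thm:mu} strengthens Stoimenow's bound $\b(K)\ge s(D)/2+1$ from~\cite[Section 6]{St2}.

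Sections~\ref{sec:ind} and~\ref{sec:dom} are purely combinatorial. They show how to convert a small dominating graph into an edge set of the kind counted by $\ind(D)$. In Section~\ref{sec:braid} we construct a dominating graph from a closed braid, and in Section~\ref{sec:index} we derive the braid index formulas. Section~\ref{sec:homfly} exhibits prime links covered by our theorem for which the two sides of~\eqref{eq:MFW} are arbitrarily far apart.

We do not prove~\eqref{eq:conj} for all alternating diagrams. Our argument does not apply to diagrams that are not special, and Remark~\ref{rem:wheel} shows that dominating graphs alone cannot remove the hypothesis on the twists.

\section{Independent sets of edges in bipartite graphs}\label{sec:ind}

Graphs are finite and may have multiple edges. Paths and cycles do not repeat vertices. Given a set $J$ of edges, we assign the {\em weight} $-1$ to the edges in $J$ and the weight $+1$ to all other edges, and we write $w(A)$ for the total weight of a set $A$ of edges.

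\begin{definition}
A set $J$ of edges in a bipartite graph $G$ is {\em independent} if every cycle has positive weight, and it is a {\em join} if every cycle has nonnegative weight. The largest size of an independent set is $\ind(G)$, and the largest size of a join is $\mu(G)$.
\end{definition}

Cycles have even length, so for an independent set every cycle has weight at least $2$. The number $\ind(G)$ is called the cycle index in~\cite{MP}. By a theorem of Traczyk~\cite{Tr} it agrees, for bipartite graphs, with the recursively defined index used there. Frank~\cite{Fr} showed that $\mu(G)$ can be computed in polynomial time.

In this section and the next, $G$ is a connected bipartite graph without bridges, with $s$ vertices and $c>0$ edges. We put
$$
\beta=c-s+1\qquad\mbox{and}\qquad \omega(G)=c-2\ind(G).
$$
Thus $\omega(G)$ is the least total weight that $G$ can have when $J$ is independent.

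\begin{definition}
A {\em twist class} of $G$ is a maximal set of edges that lie on exactly the same cycles.
\end{definition}

For instance, a path whose inner vertices have degree two lies in a single twist class.

\begin{lemma}\label{lem:omega}
We have $\omega(G)\le\max(2\beta,\,3\beta-3)$.
\end{lemma}

\begin{proof}
Contract all but one edge in each twist class. The cycles of the resulting graph $G_0$ correspond to those of $G$, and every edge cut of $G_0$ has at least three edges. Call an edge of $G_0$ even or odd according to the size of its class. Choose a maximal forest $T$ among the even edges, and let $\beta_0$ be the number of even edges outside $T$. We can choose $J$ so that each odd class has weight $1$, each class in $T$ has weight $0$, and each other even class has weight $2$. No cycle lies in $T$, so $J$ is independent. Hence $\omega(G)\le c_1+2\beta_0$, where $c_1$ is the number of odd classes.

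If $c_1=0$ this is at most $2\beta$. Otherwise contract $T$ and delete the other even edges, which have become loops. We obtain a connected bipartite graph with $c_1$ edges and first Betti number $\beta-\beta_0$, in which every vertex has degree at least three. Therefore $c_1\le 3(\beta-\beta_0)-3$.
\end{proof}

\begin{example}\label{ex:cube}
{\em Let $G$ be obtained from the graph of the cube by replacing each edge with a path of odd length. We claim that $\omega(G)=8$. An independent set gives each edge of the cube an odd weight. Adding over the six faces shows that the total weight is at least $6$. If it equals $6$, then every face has weight $2$. The hexagon around two adjacent faces then shows that their common edge has weight at most $1$, so each face has the weights $1,1,1,-1$. Only three edges have weight $-1$, so some vertex meets none of them. The hexagon around the three faces at this vertex has weight $6-2\cdot3=0$, a contradiction. The total weight is even, hence at least $8$. We attain $8$ by giving two antipodal edges the weight $-1$ and all others the weight $1$.}
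\end{example}

The next lemma is the main combinatorial step. The choice of an extremal path and the contraction in its proof are adapted from Seb\H{o}'s proof of Seymour's theorem on $T$-joins~\cite{Se}.

\begin{lemma}\label{lem:common}
Let $J$ be an independent set in a bipartite graph $X$, and let $u$ and $v$ be distinct vertices. Assume that every $u$--$v$ path has nonnegative weight and that at least one has weight zero. Then some edge of $J$ lies on all $u$--$v$ paths of weight zero.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Among all paths that start at $u$ or at $v$, choose a path $P$ of least weight and, subject to this, with the most edges. By symmetry we may assume that $P$ starts at $u$. Let $x$ be its other end.

A $u$--$v$ path of weight zero is a candidate, so $w(P)\le0$ and $P$ has at least one edge. By minimality,
\begin{equation}\label{eq:suffix}
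w(P[y,x])\le 0\quad\mbox{for every vertex $y$ of $P$},
\end{equation}
where $P[y,x]$ is the segment from $y$ to $x$. In particular the last edge $e$ of $P$ belongs to $J$. We have $x\ne v$, since otherwise $w(P)\ge0$, while $e$ alone is a path of weight $-1$ starting at $v$. We prove three statements.

(a) {\em The only edge of $J$ at $x$ is $e$.} Let $xy$ be another. If $y$ is not on $P$, this edge extends $P$ to a path of smaller weight. If $y$ is on $P$, it forms a cycle of negative weight with $P[y,x]$.

(b) {\em A cycle $C$ of length at least four that contains $x$ but not $e$ has weight at least $4$.} Suppose first that $C$ meets $P$ only at $x$, and let $y$ be a vertex two steps from $x$ along $C$. Each of the two arcs of $C$ from $x$ to $y$ extends $P$ to a longer path, so it has positive weight. Both arcs have even length, so both have weight at least $2$. In the remaining case let $y$ be the last vertex of $P$ before $x$ that lies on $C$. Each of the two arcs forms a cycle with $P[y,x]$, so it has weight at least $2$ by~\eqref{eq:suffix}.

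(c) {\em A $u$--$v$ path $Q$ that contains $x$ but not $e$ has weight at least $2$.} Let $y$ be the last vertex of $P$ before $x$ that lies on $Q$. The segments $Q[y,x]$ and $P[y,x]$ form a cycle, so $w(Q[y,x])\ge2$. Replacing the first segment with the second turns $Q$ into another $u$--$v$ path and lowers its weight by at least $2$. The new weight is nonnegative, which proves (c).

Suppose that $u$ and $v$ are both adjacent to $x$. An edge $ux$ other than $e$ would form a cycle of weight at most $1$ with $P$. Hence $e=ux$, and by (a) the path $uxv$ has weight zero. A $u$--$v$ path of weight zero avoiding $x$ would form a cycle of weight zero with it. So all such paths contain $x$, and by (c) they contain $e$.

Otherwise let $X_1$ be obtained by deleting $x$ and identifying all of its neighbors. This graph is bipartite, and $u$ and $v$ remain distinct in it. A cycle of $X_1$ is either a cycle of $X$, or becomes a cycle of $X$ of length at least four when two edges at $x$ are added. The two added edges have total weight $0$ if one of them is $e$, and total weight $2$ otherwise. By (b), the set $J\setminus\{e\}$ is therefore independent in $X_1$. In the same way (c) shows that all $u$--$v$ paths in $X_1$ have nonnegative weight.

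Let $Q$ be a $u$--$v$ path of weight zero in $X$. By (a) and (c), its edges at $x$, if there are any, have total weight zero. Its other edges thus have total weight zero, and in $X_1$ they split into a $u$--$v$ path and some cycles. Cycles have positive weight, so these edges form a $u$--$v$ path of weight zero in $X_1$. The edge supplied by the induction hypothesis for $X_1$ therefore lies on every such $Q$.
\end{proof}

\begin{proposition}\label{prop:contract}
Let $J$ be an independent set in a bipartite graph $X$. Let $y$ be a vertex of degree two with distinct neighbors $u$ and $v$, and assume that neither edge at $y$ is in $J$. Then, after the removal of at most one element, $J$ is independent in the bipartite graph obtained by contracting both edges at $y$.
\end{proposition}

\begin{proof}
A cycle of the contracted graph is either a cycle of $X-y$ or a $u$--$v$ path in $X-y$. Such a path has nonnegative weight, since it forms a cycle with $uyv$. If some of these paths have weight zero, apply Lemma~\ref{lem:common} to $X-y$ and remove their common edge from $J$.
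\end{proof}

\section{Converting a dominating graph into an independent set}\label{sec:dom}

Orient the edges of $G$ arbitrarily. A class $h\in H_1(G;\Z)$ is an integer flow $(h_e)$ on the edges, and we put $\|h\|=\sum_e|h_e|$.

\begin{definition}
A {\em dominating graph} for $G$ is a connected graph $G'$, together with an isomorphism $H_1(G';\Z)\cong H_1(G;\Z)$, such that
\begin{equation}\label{eq:dom}
2|C|\ge\|h\|+2
\end{equation}
for every cycle $C$ of $G'$. Here $|C|$ is the number of edges of $C$, and $h\in H_1(G;\Z)$ corresponds to $C$ with either orientation.
\end{definition}

We do not require $G'$ to be planar or bipartite, and the isomorphism is arbitrary. A dominating graph with $n$ vertices has $n+\beta-1$ edges.

\begin{example}\label{ex:GJ}
{\em An independent set $J$ is a forest, and the contraction $G/J$ is a dominating graph with $s-|J|$ vertices. In this case~\eqref{eq:dom} says that the cycle of $G$ lying over $C$ has weight at least $2$.}
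\end{example}

We will show that for long twist classes no dominating graph has fewer vertices than the best of these examples. Fix a dominating graph $G'$ with $N$ edges, and let
$$
Z=H_1(G;\Z/2)=H_1(G';\Z/2).
$$
An element $z\in Z$ is a set of edges of $G$ with even degree at each vertex, and it is also such a set in $G'$. Write $|z|$ and $|z|'$ for the sizes of these two sets. If $z\ne0$, we may split it into edge-disjoint cycles of $G'$ and add the inequalities~\eqref{eq:dom}. This gives
\begin{equation}\label{eq:mod2}
2|z|'-|z|\ge2\quad\mbox{for all $z\ne0$}.
\end{equation}
Each edge of either graph defines a linear functional on $Z$, which records whether $z$ contains that edge. The edges of a twist class $\sigma$ of $G$ define the same nonzero functional $\varphi_\sigma$, and different classes define different functionals. We say that $\sigma$ is {\em visible} in $G'$ if some edge of $G'$ also defines $\varphi_\sigma$.

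\begin{lemma}\label{lem:visible}
A twist class that is not visible in $G'$ has at most $2N-c-4$ edges.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a class, and choose $z$ uniformly at random subject to $\varphi_\sigma(z)=1$. Every nonzero functional other than $\varphi_\sigma$ takes the value $1$ with probability $1/2$. Hence the mean of $|z|'$ is at most $N/2$, and the mean of $|z|$ is $(c+|\sigma|)/2$. Averaging~\eqref{eq:mod2} gives $N-(c+|\sigma|)/2\ge2$.
\end{proof}

\begin{proposition}\label{prop:round}
If every twist class is visible in $G'$, then $\ind(G)\ge c-N$.
\end{proposition}

\begin{proof}
Let $t$ be the number of twist classes. For each class $\sigma$ choose an edge $a_\sigma$ of $G'$ that defines $\varphi_\sigma$, and call the other $N-t$ edges of $G'$ {\em auxiliary}. The auxiliary edges form a forest, since an element of $Z$ on which all $\varphi_\sigma$ vanish is zero.

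Subdivide $G'$ as follows. Replace each $a_\sigma$ with a path of length $|\sigma|$, whose edges we identify with the elements of $\sigma$, and replace each auxiliary edge with a path of length two. The resulting graph $X$ is bipartite, because $|z|$ is even for all $z\in Z$. Let $J_0$ consist of all but one edge from each class, so that $|J_0|=c-t$. The path replacing $a_\sigma$ has weight $2-|\sigma|$, and each auxiliary path has weight $2$. Thus a cycle of $X$ representing $z$ has weight $2|z|'-|z|$. By~\eqref{eq:mod2}, the set $J_0$ is independent in $X$.

Now contract the auxiliary paths one at a time. They form a forest, so the two ends of each path are distinct when its turn comes, and Proposition~\ref{prop:contract} applies. We end with a graph $X_1$ and an independent set $J$ in it satisfying
$$
|J|\ge (c-t)-(N-t)=c-N.
$$
The edges of $X_1$ are those of $G$. Its edge sets with all degrees even are the sets $\bigcup\{\sigma:\varphi_\sigma(z)=1\}$ for $z\in Z$, exactly as in $G$. Cycles are the minimal nonempty sets of this kind, so $X_1$ and $G$ have the same cycles. Hence $J$ is independent in $G$.
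\end{proof}

\begin{theorem}\label{thm:comb}
If every twist class of $G$ has at least $\omega(G)-5$ edges, then the least number of vertices in a dominating graph for $G$ is $s-\ind(G)$.
\end{theorem}

\begin{proof}
This number is attained by Example~\ref{ex:GJ}. A dominating graph with fewer vertices has $N\le c-\ind(G)-1$ edges, so $2N-c-4\le\omega(G)-6$. By Lemma~\ref{lem:visible} every twist class is visible in it. Proposition~\ref{prop:round} then gives $\ind(G)\ge c-N\ge\ind(G)+1$, which is impossible.
\end{proof}

There is also a bound that needs no hypothesis on the twist classes. It uses the following consequence of the description of the central zonotopal space as the kernel of a power ideal, see~\cite[Section 3]{HR}. Let $\lambda_1,\ldots,\lambda_N$ be linear functionals that span the dual of a $d$-dimensional real vector space $V$. Call a nonzero vector $\eta\in V$ {\em elementary} if its support $\{i:\lambda_i(\eta)\ne0\}$ is minimal, and let $m(\eta)$ be the size of this support. If a nonzero polynomial $f$ on $V$ satisfies $\partial_\eta^{\,m(\eta)}f=0$ for all elementary $\eta$, then
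\begin{equation}\label{eq:zono}
\deg f\le N-d.
\end{equation}

\begin{proposition}\label{prop:mu}
Every dominating graph for $G$ has at least $\mu(G)+1$ vertices.
\end{proposition}

\begin{proof}
Let $G'$ have $n$ vertices. Take $V=H_1(G';\R)=H_1(G;\R)$, and let the $\lambda_i$ be the values of a flow on the edges of $G'$. The elementary vectors are the nonzero multiples of the cycles of $G'$, and $N-d=n-1$.

Let $J$ be a join of $G$ and put $f(h)=\prod_{e\in J}h_e$. Since $G$ has no bridges, $f$ is nonzero and has degree $|J|$. Every integer flow $h$ is a sum of oriented cycles without cancellation on any edge, so $\sum_{e\in J}|h_e|\le\|h\|/2$. If $h$ corresponds to a cycle $C$ of $G'$, then~\eqref{eq:dom} shows that fewer than $|C|$ of the linear factors of $f$ are nonzero at $h$. Hence $\partial_h^{|C|}f=0$, and~\eqref{eq:zono} gives $|J|\le n-1$.
\end{proof}

\begin{remark}\label{rem:wheel}
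{\em Theorem~\ref{thm:comb} fails without a hypothesis on the twist classes. Take a cycle $x_0y_0x_1y_1\cdots x_4y_4$, double all of its edges, and join a new vertex to each $x_j$ by one edge, called a spoke. Then $s=11$. An independent set consists of spokes, no two of them consecutive, so $\ind(G)=2$.

Let $G'$ consist of a path $pqr$ and the five doubled paths $x_jy_jx_{j+1}$, which for $j=0,\ldots,4$ we attach so that they run from $p$ to $q$, $q$ to $p$, $r$ to $q$, $q$ to $r$, and $r$ to $p$. We identify flows on the two graphs when they agree on the twenty doubled edges. Let $f_j$ be the net flow through $y_j$. A cycle $C$ of $G'$ with class $h$ satisfies
$$
2|C|-\|h\|\ge\sum_j\big(|f_j|+|f_{j+1}|-|f_j-f_{j+1}|\big)+2|f_0-f_1-f_4|+2|f_2-f_3+f_4|.
$$
Suppose the right side vanishes, so that $f_jf_{j+1}\le0$ for all $j$. If $f_4>0$, then $f_0,f_3\le0$, which forces $f_1,f_2<0$, a contradiction. Likewise $f_4<0$ is impossible, and $f_4=0$ forces all $f_j$ to vanish. In that case $C$ is a pair of parallel edges and the left side is $2$. The left side is always even, so $G'$ is a dominating graph, with $8<s-\ind(G)$ vertices. We do not claim that it comes from a braid.}
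\end{remark}

\section{Transforming a closed braid into a dominating graph}\label{sec:braid}

Let $D$ be a connected, reduced, special alternating diagram of a link $K$, with $c>0$ crossings. Its Seifert graph $G$ has a vertex for each Seifert circle and an edge for each crossing. It is a connected plane bipartite graph without bridges. All crossings of $D$ have the same sign. A link and its mirror image have the same braid index, so we assume that this sign is negative.

Seifert's algorithm gives a surface $F$ made of disjoint disks in the projection plane and one band for each crossing. The two sides of a band are oriented oppositely, so each band has a right-handed half twist. The graph $G$ is a deformation retract of $F$, and we identify $H_1(F;\Z)$ with $H_1(G;\Z)$. For a simple closed curve $\gamma$ in $F$, let $\fr(\gamma)$ be its linking number with a parallel copy in $F$.

We work in the standard contact structure on $S^3$, and write $\tb$ and $\rot$ for the Thurston--Bennequin number and the rotation number. We use the following known results.
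\begin{enumerate}
\item[(F1)] A closed braid with $k$ strands and writhe $w$ is isotopic to a Legendrian link with $\tb-\rot=w-k$. Negative stabilization of any component preserves $\tb-\rot$, see~\cite{Et}. Every Seifert surface $F$ of the closed braid satisfies $|w|-k\le-\chi(F)$, by Bennequin~\cite{Be}.
\item[(F2)] Let $F$ be a Seifert surface of a Legendrian link $\Lambda$, and assume that the contact planes twist negatively relative to $F$ along each component. Then $F$ can be made convex by an isotopy fixing $\Lambda$. Its dividing set $\Gamma$ is a properly embedded $1$-manifold that meets every component of $\Lambda$ and is the common frontier of two complementary subsurfaces $F_+$ and $F_-$. It has $-\tb(\Lambda)$ arcs, and $\rot(\Lambda)=\chi(F_+)-\chi(F_-)$. See~\cite{Ka}, \cite[Sections 3 and 4]{Ho} and~\cite[Section 3]{EH}.
\item[(F3)] Let $\gamma$ be a simple closed curve in this convex surface, transverse to $\Gamma$, such that the closure of every component of $F\setminus(\Gamma\cup\gamma)$ meets $\Gamma$. Then the knot type of $\gamma$ has a Legendrian representative with $\tb=\fr(\gamma)-|\gamma\cap\Gamma|/2$. This is the Legendrian realization principle~\cite{Ka,Ho,EH}.
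\item[(F4)] The invariant $\tau$ is additive under connected sum, does not depend on the orientation of the knot, and changes sign under mirroring. If a knot $L$ bounds a smooth disk in $B^4\#^c\overline{\mathbb{CP}}^2$ whose class has coordinates $h_1,\ldots,h_c$ in the standard basis, then $2\tau(L)\le\sum_i(h_i^2-|h_i|)$. See~\cite[Theorems 1.1 and 1.2]{OS}.
\item[(F5)] Every Legendrian representative of a knot $L$ has $\tb\le2\tau(L)-1$, by Plamenevskaya~\cite{Pl}.
\end{enumerate}

The curves on $F$ may be knotted in complicated ways. The next lemma bounds their Thurston--Bennequin numbers in terms of their homology classes alone.

\begin{lemma}\label{lem:tb}
Let $\gamma$ be a simple closed curve in the interior of $F$, with homology class $h$, possibly zero. Then every Legendrian representative of the knot type of $\gamma$ satisfies
$$
\tb\le\fr(\gamma)-\frac{\|h\|}{2}-1.
$$
\end{lemma}

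\begin{proof}
Let $\overline F$ and $\overline\gamma$ be the reflections of $F$ and $\gamma$ in the projection plane. The reflection fixes the disks pointwise and turns each right-handed half twist into a left-handed one. Inserting a right-handed full twist in every band therefore carries the pair $(\overline F,\overline\gamma)$ back to $(F,\gamma)$.

These twists are produced by $(-1)$-surgery on an unlink with one component $U_e$ encircling each band $e$. The linking number of $U_e$ and $\overline\gamma$ is $\pm h_e$, so $\fr(\gamma)=\fr(\overline\gamma)+\sum_e h_e^2$. Since $\fr(\overline\gamma)=-\fr(\gamma)$, we get
\begin{equation}\label{eq:fr}
2\fr(\gamma)=\sum_e h_e^2.
\end{equation}

The trace of the surgery is $(S^3\times[0,1])\#^c\overline{\mathbb{CP}}^2$. It contains the annulus $\overline\gamma\times[0,1]$, which runs from $\overline\gamma$ to $\gamma$ and has homology coordinates $\pm h_e$. Remove a neighborhood of an arc in this annulus joining its two ends. What remains is a disk in $B^4\#^c\overline{\mathbb{CP}}^2$ with the same coordinates. Its boundary is the connected sum of $\gamma$ with the reversed mirror image of $\overline\gamma$, that is, with the reverse of $\gamma$. By (F4) and~\eqref{eq:fr},
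$$
4\tau(\gamma)\le\sum_e h_e^2-\|h\|=2\fr(\gamma)-\|h\|.
$$
The statement now follows from (F5).
\end{proof}

\begin{theorem}\label{thm:dom}
The Seifert graph $G$ has a dominating graph with at most $\b(K)$ vertices.
\end{theorem}

\begin{proof}
Take a closed braid representing $K$ with $\b(K)$ strands and writhe $w$, and let $\Lambda$ be a Legendrian link as in (F1). We move $F$ by an ambient isotopy so that its boundary is $\Lambda$. After enough negative stabilizations (F2) applies. The Euler characteristic of $\Gamma$ is its number of arcs, so $\chi(F)=\chi(F_+)+\chi(F_-)+\tb(\Lambda)$. Hence
$$
w-\b(K)=\tb(\Lambda)-\rot(\Lambda)=\chi(F)-2\chi(F_+).
$$
Bennequin's inequality gives $\chi(F)-w\le\b(K)$, and therefore
\begin{equation}\label{eq:plus}
\chi(F_+)\le\b(K).
\end{equation}

Call the components of $F_+$ and of $F_-$ {\em regions}. We claim that every region $R$ is a disk. Each boundary circle of $R$ contains a component of $\Gamma$, because $\Gamma$ meets every component of $\Lambda$. If $R$ has positive genus, let $\gamma$ be a nonseparating curve in $R$. If $R$ is planar with at least two boundary circles, let $\gamma$ be parallel to one of them. In both cases (F3) applies and gives a Legendrian representative with $\tb=\fr(\gamma)$, contrary to Lemma~\ref{lem:tb}. This proves the claim. It also follows that $\Gamma$ has no closed component, since such a component would bound a disk on both sides and $F$ would be a sphere.

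Let $G''$ be the graph with a vertex in each region and an edge crossing each arc of $\Gamma$. It is a deformation retract of $F$, so its first homology is identified with that of $G$. It is bipartite, with $\chi(F_+)$ positive and $\chi(F_-)$ negative vertices. A cycle of length $2k$ in $G''$ is a simple closed curve $\gamma$ in $F$ that meets $\Gamma$ in $2k$ points. It crosses each region at most once, so it satisfies the hypothesis of (F3) and has a Legendrian representative with $\tb=\fr(\gamma)-k$. If $h$ is its class, Lemma~\ref{lem:tb} gives
\begin{equation}\label{eq:k}
2k\ge\|h\|+2.
\end{equation}

Finally, choose one edge at each negative vertex of $G''$. The chosen edges form a forest. Contracting them yields a connected graph $G'$ with the same first homology and with $\chi(F_+)$ vertices. Each cycle $C$ of $G'$ comes from a cycle of $G''$, say of length $2k$. That cycle passes through $k$ negative vertices, so at most $k$ of its edges are contracted, and $|C|\ge k$. By~\eqref{eq:k} the graph $G'$ is dominating, and by~\eqref{eq:plus} it has at most $\b(K)$ vertices.
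\end{proof}

\section{The braid index of special alternating links}\label{sec:index}

We write $\ind(D)$, $\mu(D)$ and $\omega(D)$ for the invariants of the Seifert graph of $D$, and $c(D)$ for the number of crossings. The twist classes of the Seifert graph are now sets of crossings. The crossings in a twist of two oppositely oriented strands all belong to one class. We need the following upper bound.

\begin{proposition}[Murasugi--Przytycki]\label{prop:MP}
Every diagram $D$ of a link $K$ satisfies $\b(K)\le s(D)-\ind(D)$. If all crossings of $D$ are negative, then $E(K)\le s(D)+c(D)-1-2\ind(D)$.
\end{proposition}

Here the HOMFLY polynomial is normalized by $aH(D_+)-a^{-1}H(D_-)=zH(D_0)$ and by $H=1$ for the unknot. Proposition~\ref{prop:MP} is from~\cite{MP}. An oversight in the original proof is repaired in~\cite[Section 7]{St1}.

\begin{theorem}\label{thm:main}
Let $D$ be a connected, reduced, special alternating diagram of a link $K$, and let $\beta=c(D)-s(D)+1$. If every twist class of $D$ has at least $\omega(D)-5$ crossings, then
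\begin{equation}\label{eq:main}
\b(K)=s(D)-\ind(D)=\frac{c(D)+\omega(D)}{2}-\beta+1.
\end{equation}
The hypothesis holds whenever every twist class has at least $3\beta-8$ crossings.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:dom} and~\ref{thm:comb} give $\b(K)\ge s(D)-\ind(D)$, and Proposition~\ref{prop:MP} gives the reverse inequality. The second equality in~\eqref{eq:main} follows from the definitions of $\omega$ and $\beta$. By Lemma~\ref{lem:omega} we have $\omega(D)-5\le3\beta-8$ if $\beta\ge3$, and $\omega(D)-5<0$ if $\beta\le2$.
\end{proof}

\begin{example}
{\em Let the Seifert graph of $D$ be obtained from the cube by replacing the twelve edges with paths of arbitrary odd lengths, each at least three. Here $\beta=5$, and $\omega(D)=8$ by Example~\ref{ex:cube}. Theorem~\ref{thm:main} applies and gives $\b(K)=c(D)/2$.}
\end{example}

Fix $g\ge2$. Stoimenow and Vdovina~\cite{SV} proved that the number of prime alternating knots of genus $g$ with at most $n$ crossings has order of growth $n^{6g-3}$, and that the proportion of special alternating knots among them tends to $1$ as $n\to\infty$.

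\begin{corollary}\label{cor:generic}
Let $g\ge2$. Among the prime alternating knots of genus $g$ with at most $n$ crossings, the proportion whose reduced alternating diagrams satisfy~\eqref{eq:conj} tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
The reduced alternating diagrams of a special alternating knot are all special, since they have the same crossing number and the same writhe. It is therefore enough to show that only $O(n^{6g-4})$ such diagrams have a twist class with fewer than $6g-8$ crossings. A special alternating diagram is determined, up to orientation and mirror image, by its plane Seifert graph. This graph has $\beta=2g$. It is thus a subdivision of one of finitely many plane graphs of minimum degree at least three, each of which has at most $6g-3$ edges. If there is a short twist class, one of these edges is replaced with a path of bounded length. There are at most $n$ choices for the length of each of the others.
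\end{proof}

For arbitrary twists, Theorem~\ref{thm:dom} and Propositions~\ref{prop:mu} and~\ref{prop:MP} yield the following result.

\begin{theorem}\label{thm:mu}
Every connected, reduced, special alternating diagram $D$ of a link $K$ satisfies
$$
\mu(D)+1\le\b(K)\le s(D)-\ind(D).
$$
In particular, \eqref{eq:conj} holds whenever $\mu(D)+\ind(D)=s(D)-1$.
\end{theorem}

Choosing one edge at each vertex of one color class of the Seifert graph produces a join. So $\mu(D)$ is at least the size of the larger color class, and Theorem~\ref{thm:mu} contains the bound $\b(K)\ge s(D)/2+1$ of~\cite{St2} for special diagrams.

\begin{example}
{\em The rational knot with continued fraction $[0,5,1,3]$ has a special alternating diagram whose Seifert graph consists of three paths of lengths $5$, $1$ and $3$ with common ends. We have $s(D)=8$ and $\mu(D)\ge4$. Giving each path the weight $1$ shows that $\ind(D)\ge3$. Hence the braid index is $5$, which agrees with the value $1+(5+3)/2$ given by the formula in~\cite{DEH}.}
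\end{example}

\section{Comparison with the HOMFLY polynomial}\label{sec:homfly}

In this section we show that Theorem~\ref{thm:main} cannot be obtained from~\eqref{eq:MFW}. Links with a large deficit in~\eqref{eq:MFW} were constructed by Kawamuro~\cite{Kw}. Our examples are modeled on the $15$-crossing link of Murasugi and Przytycki~\cite{MP}.

Let $M$ be the graph formed by a hexagon $x_1y_1x_2y_2x_3y_3$ with all edges doubled, and a central vertex joined to $x_1$, $x_2$ and $x_3$ by three {\em spokes}. Let $G_m$ consist of $m$ copies of $M$, with all copies of $x_1$ identified and all copies of $y_1$ identified. We embed $G_m$ in the plane so that parallel edges are consecutive. Let $G_{m,r}$ be obtained by replacing each of its $15m$ edges with a path of length $2r+1$, and let $K_{m,r}$ be the link of the negative special diagram with this Seifert graph. The graph is $2$-connected, so the link is prime by Menasco's theorem~\cite{Me}. We have $\beta=10m-1$, so Theorem~\ref{thm:main} applies when $r\ge15m$.

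\begin{theorem}\label{thm:deficit}
For $m\ge1$ and $r\ge15m$, the link $K=K_{m,r}$ satisfies
$$
\b(K)\ge\frac{E(K)-e(K)}{2}+1+m.
$$
\end{theorem}

\begin{proof}
Let $G_{m,r}$ have $s$ vertices and $c=15m(2r+1)$ edges.

{\bf\noindent Step 1: the braid index.} An independent set in $G_{m,r}$ gives each edge of $G_m$ an odd weight. Consider one copy of $M$. Let $S$ be the total weight of its spokes, and let $p_1,\ldots,p_6$ be the smaller weights in its six pairs of parallel edges. The three squares at the center give $2S+\sum_j p_j\ge6$. The $j$th pair has total weight at least $\max(2,2p_j)\ge(3+p_j)/2$. So the copy has weight at least $S+9+\frac12\sum_jp_j\ge12$. This weight is a sum of $15$ odd numbers, hence it is at least $13$. Therefore $\omega(G_{m,r})\ge13m$ and $\ind(G_{m,r})\le15mr+m$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:step1}
\b(K)\ge s-15mr-m.
\end{equation}

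{\bf\noindent Step 2: the polynomial.} For any plane bipartite graph $X$ with $s_X$ vertices and $c_X$ edges, let $Q(X)$ be $a^{1-s_X-c_X}$ times the HOMFLY polynomial of the associated negative special diagram. By Proposition~\ref{prop:MP} this is a polynomial in $y=a^{-2}$, with coefficients in $\Z[z^{\pm1}]$, that is divisible by $y^{\ind(X)}$.

Let $X_k$ be obtained from $X$ by replacing an edge $f$ with a path of odd length $k$. The relation $H(D_-)=a^2H(D_+)-azH(D_0)$ gives $Q(X_k)=yQ(X_{k-2})-zy^{k-1}Q(X-f)$ for $k\ge3$. By induction,
$$
Q(X_{2r+1})=y^r\big(Q(X)-z(y+\cdots+y^r)\,Q(X-f)\big).
$$
Applying this to every edge of $G_m$, we obtain
\begin{equation}\label{eq:expand}
Q(G_{m,r})=y^{15mr}\sum_{A}\big(-z(y+\cdots+y^r)\big)^{|A|}\,Q(G_m-A),
\end{equation}
where $A$ runs over all sets of edges of $G_m$. For consecutive parallel edges $f$ and $f'$, the skein relation gives $Q(X)=Q(X-f-f')-zQ(X-f)$. Thus $Q(G_m-A)$ is a $\Z[z]$-linear combination of polynomials $Q(X)$, where $X$ is a spanning subgraph of $G_m$ that has no parallel edges and contains all spokes outside $A$.

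We claim that $\ind(X)\ge2m-|A|$ for every such $X$. Deleting an edge lowers the index by at most one, so it suffices to show that $\ind(X)\ge2m$ when $X$ contains all spokes. We choose two edges in each copy of $M$. If $X$ contains a hexagon edge of that copy not joining $x_1$ to $y_1$, take one such edge and the spoke that does not lie on a square with it. Otherwise take the spokes at $x_2$ and $x_3$, which are then pendant edges.

A cycle that lies in one copy, or in one copy together with an edge $x_1y_1$, contains at most one chosen edge if it is a square and at most two otherwise. So it has weight at least $2$. This remains true if we add an edge $x_1y_1$ to $X$ when there is none. Hence every $x_1$--$y_1$ path in one copy has weight at least $1$. Any other cycle is a union of two such paths. The $2m$ chosen edges are therefore independent, which proves the claim.

By~\eqref{eq:expand}, the polynomial $Q(G_{m,r})$ is divisible by $y^{15mr+2m}$. In other words,
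$$
E(K)\le s+c-1-2(15mr+2m).
$$
Morton's inequality~\cite{Mo} gives $e(K)\ge c-s+1$. Hence $(E(K)-e(K))/2+1\le s-15mr-2m$, and comparison with~\eqref{eq:step1} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} D.~Bennequin, Entrelacements et \'equations de Pfaff, {\it Ast\'erisque} \textbf{107--108} (1983), 87--161.

\bibitem{DEH} Y.~Diao, C.~Ernst and G.~Hetyei, Invariants of rational links represented by reduced alternating diagrams, arXiv:1908.09458.

\bibitem{DEHL} Y.~Diao, C.~Ernst, G.~Hetyei and P.~Liu, A diagrammatic approach for determining the braid index of alternating links, arXiv:1901.09778.

\bibitem{DHL} Y.~Diao, G.~Hetyei and P.~Liu, The braid index of reduced alternating links, arXiv:1701.07366.

\bibitem{Et} J.~Etnyre, Legendrian and transversal knots, in {\it Handbook of Knot Theory}, Elsevier, 2005, 105--185.

\bibitem{EH} J.~Etnyre and K.~Honda, Knots and contact geometry I: torus knots and the figure eight knot, {\it J. Symplectic Geom.} \textbf{1} (2001), 63--120.

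\bibitem{Fr} A.~Frank, Conservative weightings and ear-decompositions of graphs, {\it Combinatorica} \textbf{13} (1993), 65--81.

\bibitem{FW} J.~Franks and R.~Williams, Braids and the Jones polynomial, {\it Trans. Amer. Math. Soc.} \textbf{303} (1987), 97--108.

\bibitem{HR} O.~Holtz and A.~Ron, Zonotopal algebra, {\it Adv. Math.} \textbf{227} (2011), 847--894.

\bibitem{Ho} K.~Honda, On the classification of tight contact structures I, {\it Geom. Topol.} \textbf{4} (2000), 309--368.

\bibitem{Ka} Y.~Kanda, On the Thurston--Bennequin invariant of Legendrian knots and non exactness of Bennequin's inequality, {\it Invent. Math.} \textbf{133} (1998), 227--242.

\bibitem{Kw} K.~Kawamuro, The algebraic crossing number and the braid index of knots and links, {\it Algebr. Geom. Topol.} \textbf{6} (2006), 2313--2350.

\bibitem{Me} W.~Menasco, Closed incompressible surfaces in alternating knot and link complements, {\it Topology} \textbf{23} (1984), 37--44.

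\bibitem{Mo} H.~Morton, Seifert circles and knot polynomials, {\it Math. Proc. Cambridge Philos. Soc.} \textbf{99} (1986), 107--109.

\bibitem{Mu} K.~Murasugi, On the braid index of alternating links, {\it Trans. Amer. Math. Soc.} \textbf{326} (1991), 237--260.

\bibitem{MP} K.~Murasugi and J.~Przytycki, An index of a graph with applications to knot theory, {\it Mem. Amer. Math. Soc.} \textbf{106} (1993), no.~508.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, Knot Floer homology and the four-ball genus, {\it Geom. Topol.} \textbf{7} (2003), 615--639.

\bibitem{Pl} O.~Plamenevskaya, Bounds for the Thurston--Bennequin number from Floer homology, {\it Algebr. Geom. Topol.} \textbf{4} (2004), 399--406.

\bibitem{Se} A.~Seb\H{o}, A quick proof of Seymour's theorem on $T$-joins, {\it Discrete Math.} \textbf{64} (1987), 101--103.

\bibitem{St1} A.~Stoimenow, Diagram genus, generators and applications, arXiv:1101.3390.

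\bibitem{St2} A.~Stoimenow, Properties of closed 3-braids, arXiv:math/0606435.

\bibitem{SV} A.~Stoimenow and A.~Vdovina, Counting alternating knots by genus, {\it Math. Ann.} \textbf{333} (2005), 1--27.

\bibitem{Tr} P.~Traczyk, On the index of graphs: index versus cycle index, {\it Kobe J. Math.} \textbf{8} (1991), 19--24.

\bibitem{Ya} S.~Yamada, The minimal number of Seifert circles equals the braid index of a link, {\it Invent. Math.} \textbf{89} (1987), 347--356.

\end{thebibliography}
\end{document}
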